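\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title{Bi-Lipschitz Symmetries of Hyperbolic Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belk and Forrest that, for two large families of hyperbolic polynomials, the quasisymmetry group of the Julia set contains a free product of finite cyclic groups or Thompson's group~$F$. The proof needs no cell structures and no estimates for quasisymmetric maps, and it shows that these groups act by bi-Lipschitz homeomorphisms. The point is that a connected hyperbolic Julia set has bounded turning, so that a continuous map which is Lipschitz on each of finitely many pieces is Lipschitz. We also remove the finite ramification hypothesis from their theorem on piecewise canonical homeomorphisms.
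\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $h$ of a set $X\subseteq\C$ is a \newword{quasisymmetry} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $|x-y|\leq t|x-z|$ always implies $|h(x)-h(y)|\leq\eta(t)|h(x)-h(z)|$. For instance, an $L$-bi-Lipschitz homeomorphism is a quasisymmetry with $\eta(t)=L^2t$.

Julia sets differ greatly in how many quasisymmetries they have. Bonk, Lyubich, and Merenkov showed that a Sierpi\'nski carpet Julia set of a postcritically finite rational map has only finitely many~\cite{BLM}, whereas Lyubich and Merenkov found Thompson's group $T$ among the quasisymmetries of the basilica~\cite{LM}. Belk and Forrest then produced infinite groups of quasisymmetries for two broad classes of polynomials \cite[Theorem~19]{BF}. More recently, Duchesne and Tarocchi have determined the full homeomorphism groups of connected hyperbolic quadratic Julia sets~\cite{DT}.

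In this paper we give a short proof of the theorem of Belk and Forrest, in the following stronger form.

\begin{theorem}\label{thm:Main}
Let $J_f$ be the Julia set of a hyperbolic, postcritically finite polynomial $f$ of degree $d\geq2$.
\begin{enumerate}
\item If $f$ has only one critical point in $\C$, then $\Z_d*\Z_2$ acts faithfully on $J_f$ by bi-Lipschitz homeomorphisms.\smallskip
\item If some leaf of the Hubbard tree of $f$ belongs to a periodic cycle of local degree~$2$, then Thompson's group $F$ acts faithfully on $J_f$ by bi-Lipschitz homeomorphisms.
\end{enumerate}
In either case the group in question embeds in the quasisymmetry group of~$J_f$, which is therefore infinite.
\end{theorem}

Part (1) contains \cite[Theorem~1]{BF}, and the proof of part (2) gives the following strengthening of \cite[Theorem~2]{BF}.

\begin{corollary}\label{cor:Quadratic}
Thompson's group $F$ acts faithfully by bi-Lipschitz homeomorphisms on every connected Julia set of a hyperbolic quadratic polynomial.
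\end{corollary}

\subsection{Outline of the proof}

We work inside a group of homeomorphisms whose definition does not mention the metric.

\begin{definition}
Let $f$ be a rational map. A homeomorphism $h\colon J_f\to J_f$ has \newword{bounded lag} if there is an $N$ such that each $z\in J_f$ satisfies
\[
f^m(h(z))=f^n(z)
\]
for some $m,n\in\{0,\ldots,N\}$, which may depend on $z$. We write $G_f$ for the set of these homeomorphisms.
\end{definition}

The bounds $N$ add under composition and are unchanged by inversion, so $G_f$ is a group. All of the analysis in this paper goes into the following theorem, which is proven in Section~\ref{sec:Lag}.

\newcommand{\textLag}{If $f$ is a hyperbolic rational map whose Julia set is connected, then every element of $G_f$ is bi-Lipschitz.}
\begin{theorem}\label{thm:Lag}\textLag
\end{theorem}

The reason is that an element of $G_f$ is assembled from finitely many holomorphic functions, each of which is Lipschitz, and bounded turning lets us add up their Lipschitz constants. Nothing needs to be known about the shapes of the pieces or the way they meet.

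In Section~\ref{sec:Polynomials} we prove Theorem~\ref{thm:Main} by finding $\Z_d*\Z_2$ and $F$ inside $G_f$, which is a purely topological task. Appendix~\ref{ap:Canonical}, which is not needed for Theorem~\ref{thm:Main}, derives the general criterion \cite[Theorem~17]{BF} from Theorem~\ref{thm:Lag}.

\subsection{Relation to earlier work}

Belk and Forrest obtain their quasisymmetries in several stages. They construct an invariant branch cut and from it a cell structure on $J_f$, show that the Euclidean metric is ``undistorted'' for this structure, show that piecewise cellular maps preserve this property, and show that any two undistorted metrics are quasisymmetrically equivalent. Bonk, Hlushchanka, and Meyer have a more general theory that detects quasisymmetries through sequences of covers~\cite{BHM}. Section~\ref{sec:Lag} takes the place of all of these stages. The results of \cite{BF} on abstract finitely ramified fractals, which have other applications, are neither used nor reproven here.

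Several of our ingredients are known. Bounded turning holds even for connected semi-hyperbolic Julia sets \cite[Section~3]{Mih}; we include the short proof for hyperbolic maps, which is the usual ``conformal elevator'' argument (compare~\cite{BLM}). Lemma~\ref{lem:Gluing} is elementary and is presumably folklore. The definition of $G_f$ imitates that of the full group of a one-sided shift~\cite{Mat}, with bounded exponents in place of continuous ones. The homeomorphisms in Section~\ref{sec:Polynomials} are essentially those of \cite[Section~4]{BF}, which for the basilica go back to~\cite{LM}. In particular, the count of fixed rays, the exchange of two sectors, the use of ping-pong for the free product, and a version of Lemma~\ref{lem:Limbs} all appear in~\cite{BF}. We define the action of all of $F$ at once, and so need neither a presentation of $F$ nor any knowledge of its quotients. Our contribution is Theorem~\ref{thm:Lag} and the shortcut that it provides.

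\numberwithin{theorem}{section}

\section{Homeomorphisms of bounded lag}\label{sec:Lag}

This section is devoted to the following theorem from the introduction.

{
\renewcommand{\thetheorem}{\ref{thm:Lag}}
\begin{theorem}\textLag
\end{theorem}
\addtocounter{theorem}{-1}
}

Fix such a map $f$, and write $J=J_f$. After a M\"obius conjugation we may assume that $\infty$ is an attracting periodic point, as it is for a polynomial. Then $J$ is a compact subset of $\C$, on which the spherical and Euclidean metrics are bi-Lipschitz equivalent. We use the following standard consequences of hyperbolicity \cite[Theorems 19.1 and~19.2]{Mil}: the set $J$ is locally connected; it is disjoint from the closure $\overline P$ of the union of the forward orbits of the critical values, and $\infty\in\overline P$; and for $x\in J$ the derivatives $(f^n)'(x)$ are nonzero and tend to~$\infty$.

\subsection{Bounded turning}

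A set $X\subseteq\C$ has \newword{bounded turning}, with constant $C$, if any two points $x,y\in X$ lie in a connected set $E\subseteq X$ with $\diam(E)\leq C|x-y|$. We write $D(z,r)$ for the open disk of radius $r$ about~$z$.

\begin{lemma}\label{lem:Turning}
The Julia set $J$ has bounded turning.
\end{lemma}
\begin{proof}
Choose $r>0$ so that $D(z,2r)$ misses $\overline P$ for all $z\in J$. As $J$ is compact and locally connected, there is a $\delta\in(0,r)$ such that any $z,w\in J$ with $|z-w|<\delta$ lie in a connected subset of $J\cap D(z,r)$. Put $\epsilon=\delta/(4\max_J|f'|)$.

Let $x,y\in J$ be distinct. If $|x-y|\geq\epsilon$, take $E=J$. Otherwise, let $n\geq 1$ be the least integer for which $\lambda=|(f^n)'(x)|$ satisfies $\lambda|x-y|\geq\epsilon$. Then
\[
\epsilon\leq\lambda|x-y|<\delta/4.
\]
Let $z=f^n(x)$, and let $\varphi\colon D(z,2r)\to\C$ be the branch of $f^{-n}$ that sends $z$ to~$x$. It is univalent and $|\varphi'(z)|=1/\lambda$, so the Koebe one-quarter and growth theorems give
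\[
D\bigl(x,\delta/(4\lambda)\bigr)\subseteq\varphi\bigl(D(z,\delta)\bigr)
\qquad\text{and}\qquad
\varphi\bigl(D(z,r)\bigr)\subseteq D(x,4r/\lambda).
\]
By the first inclusion $y=\varphi(w)$ for some $w\in D(z,\delta)$, and $w=f^n(y)\in J$. Join $z$ to $w$ by a connected subset of $J\cap D(z,r)$, and let $E\subseteq J$ be its image under~$\varphi$. By the second inclusion, $\diam(E)\leq 8r/\lambda\leq(8r/\epsilon)|x-y|$. We may therefore take $C=\max(\diam(J),8r)/\epsilon$.
\end{proof}

\subsection{Gluing Lipschitz maps}

In the next lemma the pieces are arbitrary sets.

\begin{lemma}\label{lem:Gluing}
Suppose $X=X_1\cup\cdots\cup X_k$ has bounded turning with constant~$C$. If $h\colon X\to\C$ is continuous and is $L$-Lipschitz on each $X_i$, then $h$ is $kLC$-Lipschitz.
\end{lemma}
\begin{proof}
Given $x,y\in X$, choose $E$ as in the definition of bounded turning, and let $u(z)=|h(z)-h(x)|$. The connected set $u(E)\subseteq\R$ contains the interval $[0,u(y)]$. It is covered by the $k$ sets $u(E\cap X_i)$, each of diameter at most $LC|x-y|$. Hence $u(y)\leq kLC|x-y|$.
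\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lag}]
The graph of an element $h\in G_f$ is covered by finitely many of the compact sets
\[
\Gamma_{m,n}=\{(z,w)\in J\times J : f^m(w)=f^n(z)\}.
\]
Since $f^m$ has no critical points on $J$, near any point of $\Gamma_{m,n}$ the equation $f^m(w)=f^n(z)$ determines $w$ as a holomorphic function of $z$, and this function is Lipschitz on a small enough disk. By compactness, the graph of $h$ is covered by the graphs of finitely many Lipschitz functions. Thus $J$ is a finite union of sets on which $h$ is Lipschitz, and $h$ is Lipschitz by Lemmas~\ref{lem:Turning} and~\ref{lem:Gluing}. The same applies to $h^{-1}\in G_f$.
\end{proof}

\section{Polynomial Julia sets}\label{sec:Polynomials}

A postcritically finite polynomial has connected Julia set \cite[Theorem~9.5]{Mil}. In view of Theorem~\ref{thm:Lag}, the two parts of Theorem~\ref{thm:Main} therefore follow from Propositions~\ref{prop:Unicritical} and~\ref{prop:F} below.

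\subsection{Unicritical polynomials}

We begin with the free product.

\begin{proposition}\label{prop:Unicritical}
If $f$ is as in Theorem~\ref{thm:Main}(1), then $G_f$ contains $\Z_d*\Z_2$.
\end{proposition}

After an affine conjugation, $f(z)=z^d+c$. The rotation $k(z)=e^{2\pi i/d}z$ satisfies $f\circ k=f$, so it is an element of $G_f$ of order~$d$. The next lemma supplies the other generator.

\begin{lemma}\label{lem:Involution}
There are an element $h\in G_f$ of order two, a set $A\subseteq J_f$, and a point $p\in A$ such that $hk^i(A)\subseteq A\setminus\{p\}$ for $0<i<d$.
\end{lemma}
\begin{proof}
If $c=0$, identify $J_f$ with $\R/\Z$, so that $f(t)=dt$ and $k(t)=t+1/d$. Put $a=d^{-2}$, $A=[0,a]$, and $p=0$. Let $h$ map $[0,a]$ onto $[a,1]$ by $t\mapsto\max(t+a,d^2t)$, and map $[a,1]$ back by the inverse. At each point of $A$ we have $f^2\circ h=f^2$ or $h=f^2$, so $h\in G_f$. Since $k^i(A)\subseteq(a,1)$, we get $hk^i(A)\subseteq(0,a)$.

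Now let $c\ne0$. Every fixed point of a postcritically finite map is repelling or critical \cite[Corollary~14.5]{Mil}, so the $d$ fixed points of $f$ in $\C$ are repelling, and hence distinct. Each is the landing point of a periodic external ray \cite[Theorem~18.11]{Mil}. As $f$ multiplies external angles by $d$, only $d-1$ rays are fixed, so some fixed point $p$ receives a cycle of $n\geq2$ rays.

Let $T$ be the union of these rays and $p$. Then $f$ maps $T$ bijectively to itself, and $T$ contains neither $0$ nor $c$, since these points have bounded orbits and are not in~$J_f$. The complement of $T$ consists of $n$ open sectors. Near $p$ the map $f$ is an orientation-preserving homeomorphism that permutes the rays in a single cycle, so it does the same to the sectors. Label them $S_j$ for $j\in\Z/n\Z$, in such a way that $0\in S_0$ and $f$ carries $S_j$ to $S_{j+1}$ near~$p$.

We claim that if $c\notin S_{j+1}$, then $f$ maps $\overline{S_j}$ homeomorphically onto $\overline{S_{j+1}}$. Indeed, $\overline{S_{j+1}}$ is then a simply connected subset of $\C$ without critical values, so it carries a branch $\varphi$ of $f^{-1}$ fixing~$p$. This branch is a proper embedding, and it takes the two rays bounding $S_{j+1}$ to the two rays bounding~$S_j$. Hence $\varphi(S_{j+1})$ is a component of $\C\setminus\partial S_j$. It meets $S_j$ near $p$, so it equals~$S_j$.

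Since $f(0)=c$, the claim for $j=0$ forces $c\in S_1$. The claim therefore applies to every $j\ne0$, and it follows that $f$ is injective on $\C\setminus S_0$.

The closed sets $J_f\cap\overline{S_j}$ cover $J_f$, and any two meet only at~$p$. Let $h$ map $A=J_f\cap\overline{S_{-1}}$ onto $J_f\cap\overline{S_0}$ by $f$, map $J_f\cap\overline{S_0}$ back by the inverse, and fix all other points. Then $h$ is an element of $G_f$ of order two. If $z\in A$ and $0<i<d$, then $z$ and $k^i(z)$ are distinct points with the same image under~$f$. As $z\notin S_0$, we must have $k^i(z)\in S_0$, and so $hk^i(z)\in A\setminus\{p\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Unicritical}]
Each nontrivial element of $\langle k\rangle*\langle h\rangle$ is conjugate either to a nontrivial element of a factor or to a nonempty product of terms $hk^i$ with $0<i<d$. By Lemma~\ref{lem:Involution}, such a product moves~$p$. Thus the natural homomorphism $\langle k\rangle*\langle h\rangle\to G_f$ is injective.
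\end{proof}

\begin{remark}
The statement in \cite{BF} asks for $\Z_d*\Z_n$ for some $n\geq2$, and for $c\neq0$ the proof there takes $n$ to be the number of sectors. That group lies in $G_f$ as well. Let $\rho$ agree with $f$ on $J_f\setminus S_0$, and with the inverse of $f^{n-1}\colon\overline{S_1}\to\overline{S_0}$ on $J_f\cap\overline{S_0}$. Then $\rho\in G_f$ has order $n$, and the same argument applies to the terms $\rho^jk^i$ with $A=J_f\setminus S_0$.
\end{remark}

\subsection{Actions of Thompson's group \texorpdfstring{$\boldsymbol{F}$}{F}}

We turn to the second family.

\begin{proposition}\label{prop:F}
If $f$ is as in Theorem~\ref{thm:Main}(2), then $G_f$ contains $F$.
\end{proposition}

Here \newword{Thompson's group} $F$ consists of the increasing homeomorphisms $g$ of $[0,1]$ for which $[0,1]$ can be cut into finitely many intervals $[i/2^n,(i+1)/2^n]$, each mapped affinely by $g$ onto an interval $[j/2^m,(j+1)/2^m]$; see~\cite{CFP}. We regard $F$ as acting on $\R/\Z$, where
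\begin{equation}\label{eq:Piece}
2^mg(t)=2^nt\ne0
\end{equation}
holds throughout the interior of such an interval.

We also recall the basic facts about Hubbard trees from \cite[Chapters 2 and~4]{DH}. Let $K$ be the filled Julia set of~$f$. Each bounded Fatou component is a Jordan domain containing exactly one point with finite orbit, its \newword{center}. The images of radii under a Riemann map that sends $0$ to the center are its \newword{internal rays}. An arc in $K$ is \newword{regulated} if it meets the closure of each such component within the union of two closed internal rays.
\begin{enumerate}
\item[(R1)] Any $x,y\in K$ are the ends of a unique regulated arc $[x,y]$.\smallskip
\item[(R2)] If $[x,y]$ has no critical point in its interior, then $f$ maps it homeomorphically onto $[f(x),f(y)]$.\smallskip
\item[(R3)] If $U$ is a bounded Fatou component with center $c$ and $z\in K\setminus U$, then $[c,z]$ meets $\partial U$ in a single point $\pi(z)$. The map $\pi\colon K\setminus U\to\partial U$ is continuous, and is locally constant on $K\setminus\overline U$.
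\end{enumerate}
The \newword{Hubbard tree} $H$ is the union of the arcs $[x,y]$, where $x$ and $y$ range over the forward orbits of the critical values in~$\C$. It is a finite tree, and $f(H)\subseteq H$. If $H$ is a single point, we count that point as a leaf.

\subsubsection*{Limbs}
Let $c$ be the leaf given in Theorem~\ref{thm:Main}(2), and let $q$ be its period. The iterate $f^q$ has the same Hubbard tree as $f$, and $G_{f^q}\subseteq G_f$, so we may assume that $c$ is fixed, of local degree~$2$. Let $U$ be its Fatou component. The B\"ottcher coordinate conjugates $f|_{\overline U}$ to $z\mapsto z^2$ on the closed unit disk, and gives a homeomorphism $\gamma\colon\R/\Z\to\partial U$ with $f(\gamma(t))=\gamma(2t)$.

Put $\theta=\gamma^{-1}\circ\pi$, and call $L_t=\theta^{-1}(t)$ the \newword{limb} at angle~$t$. By (R3), the limbs are compact sets that partition $K\setminus U$, and each $L_t\setminus\{\gamma(t)\}$ is open in~$K$.

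\begin{lemma}\label{lem:Limbs}
If $2^nt\ne0$ in $\R/\Z$, then $f^n$ maps $L_t$ homeomorphically onto~$L_{2^nt}$.
\end{lemma}
\begin{proof}
By induction we may take $n=1$. If a limb $L_s$ contains a critical value, then $H$ contains the internal ray of $U$ at angle $s$, and hence also the one at angle~$2s$. Since $c$ is a leaf these rays coincide, so $s=0$. In particular, $L_{2t}$ contains no critical value.

Let $z\in L_t$. If the interior of $[c,z]$ has no critical point, then by (R2) the arc $[c,f(z)]$ passes through $\gamma(2t)$, so $f(z)\in L_{2t}$. This is in fact always the case, for otherwise the same reasoning, applied to the first critical point after $c$ on $[c,z]$, would put a critical value in~$L_{2t}$. Thus $f(L_t)\subseteq L_{2t}$, and $[\gamma(t),z]$ is a lift of $[\gamma(2t),f(z)]$.

For $w\in L_{2t}$, the arc $[\gamma(2t),w]\subseteq L_{2t}$ avoids the critical values, so it has exactly one lift starting at $\gamma(t)$. Hence $w$ has at most one preimage in~$L_t$. Since $f(\overline U)=\overline U$, this lift lies in $K\setminus\overline U$ apart from its initial point. By (R3), $\theta$ is constant along it, so it ends at a preimage of $w$ in~$L_t$. Thus $f\colon L_t\to L_{2t}$ is a continuous bijection of compact sets.
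\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Let $g\in F$ and $t\in(0,1)$. Call a pair $(m,n)$ of non-negative integers \newword{admissible} for $(g,t)$ if it satisfies \eqref{eq:Piece} and, in case $t$ is not dyadic, also $g'(t)=2^{n-m}$. Admissible pairs exist: for non-dyadic $t$ use the interval in the definition of $F$ that contains~$t$, and for dyadic $t$ make both sides of \eqref{eq:Piece} equal to~$1/2$. Using Lemma~\ref{lem:Limbs}, define $\hat g\colon K\setminus U\to K\setminus U$ to be the identity on $L_0$, and
\[
\hat g=\bigl(f^m|_{L_{g(t)}}\bigr)^{-1}\circ f^n\qquad\text{on }L_t .
\]
The difference $n-m$ is determined by $g$ and $t$ (in the dyadic case, compare denominators), and passing from $(m,n)$ to an admissible pair $(m+j,n+j)$ does not change the map. So $\hat g$ is well defined. It preserves $J_f$, and it maps each $L_t$ homeomorphically onto $L_{g(t)}$, taking $\gamma(t)$ to $\gamma(g(t))$.

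Given $g_1,g_2\in F$ and $t\in(0,1)$, we can choose admissible pairs $(m,n)$ for $(g_1,t)$ and $(l,m)$ for $(g_2,g_1(t))$ with the same~$m$. For dyadic $t$ the pairs that lead to $1/2$ will do, and otherwise we may add any $(j,j)$ with $j\geq0$ to either pair. Then $(l,n)$ is admissible for $(g_2g_1,t)$, whence $\widehat{g_2g_1}=\hat g_2\hat g_1$. We have thus defined an action of $F$, and it is faithful on $\partial U\subseteq J_f$.

To see that $\hat g$ is continuous, it suffices by compactness to show that $z_i\to z$ and $\hat g(z_i)\to w$ imply $w=\hat g(z)$. Let $t=\theta(z)$; then $\theta(w)=g(t)$, as $\theta$ and $g$ are continuous. If infinitely many $z_i$ lie in $L_t$, we use the continuity of $\hat g$ on~$L_t$. If not, then $z\in L_t$ and $w\in L_{g(t)}$ are limits of points of $K$ outside these limbs, so $z=\gamma(t)$ and $w=\gamma(g(t))=\hat g(z)$.

Finally, a single pair is admissible throughout the interior of each of the finitely many intervals that define $g$, and only finitely many angles remain. So $\hat g$ restricts to a homeomorphism of $J_f$ of bounded lag.
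\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

\begin{proof}[Proof of Corollary~\ref{cor:Quadratic}]
Each hyperbolic component of the Mandelbrot set contains a parameter whose critical point is periodic~\cite{DH}, and any two maps in one component are topologically conjugate on their Julia sets~\cite{MSS}. Such a conjugacy induces an isomorphism of the groups~$G_f$. When the critical point of a quadratic polynomial is periodic, every leaf of the Hubbard tree lies in the critical cycle, which has local degree~$2$. So by Proposition~\ref{prop:F} the group $G_f$ contains $F$ for every $f$ in the component, and Theorem~\ref{thm:Lag} applies.
\end{proof}

\begin{remark}
For the same reason, the conclusions of Theorem~\ref{thm:Main} pass to any hyperbolic rational map that is topologically conjugate on its Julia set to one of the polynomials in that theorem. No regularity of the conjugacy is needed.
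\end{remark}

\appendix
\section{Piecewise Canonical Homeomorphisms}\label{ap:Canonical}

In the terminology of \cite{BF}, a homeomorphism $h$ of $J_f$ is \newword{piecewise canonical}, with finite set of \newword{breakpoints} $B$, if on each component of $J_f\setminus B$ it satisfies an equation $f^m\circ h=f^n$. The following result strengthens \cite[Theorem~17]{BF}, which assumes in addition that $J_f$ has a finite invariant branch cut and concludes that $h$ is a quasisymmetry.

\begin{theorem}
Let $f$ be a hyperbolic rational map whose Julia set $J$ is connected. Any piecewise canonical homeomorphism of $J$ whose breakpoints have finite forward orbits is bi-Lipschitz.
\end{theorem}
\begin{proof}
It is enough to show that $J\setminus B$ has finitely many components. Their closures then cover $J$, so the homeomorphism has bounded lag and Theorem~\ref{thm:Lag} applies. This finiteness is \cite[Theorem~A.1]{BF}, where it is deduced from results on accesses to periodic points. Here is a direct argument.

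Call a connected open set $C\subseteq J$ a \newword{branch} at $b$ if $\overline C\setminus C=\{b\}$. By local connectivity the components of $J\setminus B$ are open in $J$, so only finitely many meet any given compact subset of $J\setminus B$. As $J$ is connected, none of them is closed unless $B$ is empty. Hence, if there are infinitely many, some $b\in B$ has branches of arbitrarily small diameter. Since $f\colon J\to J$ is a local homeomorphism, the same is true of a periodic point $p$ in the orbit of~$b$.

The point $p$ is repelling, so in a Koenigs coordinate its return map is $w\mapsto\lambda w$ with $|\lambda|>1$. In this coordinate $J$ agrees near $0$ with a closed set $Y\subseteq\C$ satisfying $\lambda Y=Y$, and $Y$ is locally connected because $J$ is. A small branch at $p$ gives a bounded component $C$ of $Y\setminus\{0\}$ with $0\in\overline C$. The sets $\lambda^jC$ are then distinct components of $Y\setminus\{0\}$, and they meet the unit circle for all large~$j$. But the components of $Y\setminus\{0\}$ are open in $Y$, so only finitely many can meet the compact set $\{w\in Y:|w|=1\}$. This is a contradiction.
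\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} J.~Belk and B.~Forrest, \textit{Quasisymmetries of finitely ramified Julia sets}, arXiv:2310.17442.

\bibitem{BHM} M.~Bonk, M.~Hlushchanka, and D.~Meyer, \textit{Quasi-visual approximations}, arXiv:2601.14462.

\bibitem{BLM} M.~Bonk, M.~Lyubich, and S.~Merenkov, \textit{Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv. Math. \textbf{301} (2016), 383--422.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd, and W.~R. Parry, \textit{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem{DH} A.~Douady and J.~H. Hubbard, \textit{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--85. English version: \textit{Exploring the Mandelbrot set. The Orsay notes}.

\bibitem{DT} B.~Duchesne and M.~Tarocchi, \textit{Homeomorphism types and groups of hyperbolic quadratic Julia sets}, arXiv:2612.13260.

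\bibitem{LM} M.~Lyubich and S.~Merenkov, \textit{Quasisymmetries of the basilica and the Thompson group}, Geom. Funct. Anal. \textbf{28} (2018), 727--754.

\bibitem{MSS} R.~Ma\~n\'e, P.~Sad, and D.~Sullivan, \textit{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 193--217.

\bibitem{Mat} K.~Matsumoto, \textit{Orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Pacific J. Math. \textbf{246} (2010), 199--225.

\bibitem{Mih} N.~Mihalache, \textit{Julia and John revisited}, arXiv:0803.3889.

\bibitem{Mil} J.~Milnor, \textit{Dynamics in One Complex Variable}, 3rd ed., Ann. of Math. Stud. 160, Princeton University Press, 2006.

\end{thebibliography}

\end{document}
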